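# Fictitious Play Need Not Converge Pointwise in Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monderer and Shapley proved in 1996 that, in a potential game, every limit point of the beliefs of fictitious play is a Nash equilibrium. Their theorem does not say whether the beliefs settle on one equilibrium. We show that they need not, even when there are two players, the payoffs are identical, and every best response is unique. In an explicit $6\times6$ game, the beliefs oscillate forever from an open set of priors. We then determine which limit sets can occur in games with rational data: up to an affine embedding, they are exactly the limit sets of computable polygonal paths. As a consequence, deciding whether the beliefs converge is $\Pi^0_3$-complete. The construction also shows that the Monderer–Shapley theorem admits no computable rate. For payoffs in a fixed finite set, the last round with a constant Nash gap is not bounded by any computable function of the number of actions. The proofs simulate counter machines with a symmetric payoff matrix, storing numbers in the cumulative payoffs of rarely played actions.

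## 1 Introduction

*Fictitious play* (FP) is the classical model of learning in games (Brown, 1951; Fudenberg and Levine, 1998). In every round, each player best responds to her *belief*, the empirical distribution of her opponents' past actions. FP can cycle away from equilibrium in general games (Shapley, 1964). However, the beliefs approach the set of Nash equilibria in two central classes: zero-sum games (Robinson, 1951) and potential games (Monderer and Shapley, 1996a,b). The latter guarantee covers congestion games and underlies the use of FP in large-scale optimization (Lambert et al., 2005).

Both theorems concern convergence to a *set*. Neither says that the players ever agree on which equilibrium they are learning. If best responses are tied, an adversarial tie-breaking rule can trivially make the beliefs oscillate, as in the game whose payoffs are all zero. The substantive question is therefore the following.

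> *In a potential game, does fictitious play converge to a single equilibrium whenever its best responses are unique?*

Moon (2026) recently showed that FP can fail to converge pointwise in zero-sum games under every tie-breaking rule, and asked about other classes of games. To our knowledge, the case of potential games has remained open. There are good reasons to expect a positive answer there. The potential increases along FP up to summable errors, and it is a polynomial, a setting in which ascent methods usually have limits. For example, regret matching converges to a single equilibrium in every two-player potential game (Lin et al., 2026).

We show that the answer is negative. In fact, the limit set of FP can be essentially anything that a computer can trace.

### 1.1 Our results

We study the process analyzed by Monderer and Shapley: discrete time, simultaneous moves, and uniform averaging. All our games have two players and a common symmetric payoff matrix, so they are exact potential games. Best responses are unique along all the runs we construct, so tie-breaking plays no role.

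**Theorem 1.1.** *There is a $6\times6$ identical-interest game with integer payoffs, and a nonempty open set of priors, from which FP has unique best responses in every round and its beliefs accumulate on a nondegenerate segment of Nash equilibria.*

A *computable path* in the probability simplex $\Delta_m\subset\mathbb R^m$ is a computable sequence $(p_i)_{i\ge1}$ of rational points, joined by segments. Its *limit set* is
$$
K=\bigcap_{j\ge1}\overline{\bigcup_{i\ge j}[p_i,p_{i+1}]}. \tag{1}
$$
With rational payoffs and priors and no ties, the beliefs of FP form such a path. Our main result says that this is the only restriction.

**Theorem 1.2.** *The limit set of any computable path is, up to an affine embedding, the limit set of the beliefs of FP in a two-player identical-interest game. The payoffs are integers in $[-16,16]$, play starts from a pure profile, and all best responses are unique.*

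Thus the beliefs can accumulate on a circle, fill a simplex of any dimension, or converge to an equilibrium with uncomputable probabilities. For each $m$, one game realizes all these sets as the prior varies (Corollary 4.7). Deciding convergence is $\Pi^0_3$-complete, and so strictly harder than the halting problem (Corollary 4.6).

The same construction has a consequence for convergence to the equilibrium *set*.

**Theorem 1.3.** *Consider $n\times n$ identical-interest games with integer payoffs in $[-16,16]$, and runs of FP from a pure profile with unique best responses. No computable function of $n$ bounds the last round in which the beliefs have Nash gap at least $4$. It is also undecidable whether the payoff of the beliefs tends to $0$ or to $16$.*

**Proof overview.** FP plays the action with the largest *score*, its cumulative payoff against the opponent's history. We would like to use scores as memory. The obstacle is the symmetry imposed by a potential. If playing $a$ changes the score of $b$, then playing $b$ changes the score of $a$ by the same amount. Reading the memory therefore disturbs the actions that write it, and the disturbances accumulate.

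Two devices overcome this. First, we identify actions with transitions of a finite automaton and choose payoffs that telescope along every path. The resulting part of each score is bounded and indicates which transitions are available.

Second, we keep a number in a *timer*, a position that moves between two receding walls. Each wall is represented by an action whose score is minus its distance from the position, up to scale and a bounded term. That action is played only when the position reaches the wall. The two walls are hit alternately and their effects on the other actions have opposite signs, so the total disturbance stays bounded.

Section 3 combines these devices in a six-action game. In Section 4, the lags between several timers serve as the counters of an arbitrary counter machine, and one more timer transfers the machine's output to the beliefs. Section 5 derives Theorem 1.3.

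### 1.2 Further related work

**Pointwise convergence.** The limit set of FP is connected, so the beliefs converge in any potential game with finitely many equilibria. Swenson et al. (2018) show that continuous-time best-response dynamics reach a pure equilibrium in almost every potential game, from almost every initial condition. Berger (2007) proves convergence to a pure equilibrium for alternating FP in nondegenerate two-player ordinal potential games. The closest negative result is that of Moon (2026). It applies to zero-sum games in which one player's equilibrium strategies are fully mixed and form a set of positive measure.

**Lower bounds.** Panageas et al. (2023) prove an exponential lower bound for FP in two-player identical-interest games, and Anagnostides et al. (2026a) prove a doubly exponential one with many players. These results concern the time needed to *reach* an approximate equilibrium, which has a computable upper bound (Section 5). Theorem 1.3 concerns the time after which the beliefs *remain* an approximate equilibrium.

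**Memory in learning dynamics.** Anagnostides et al. (2026b) use negative cumulative gradients to keep coordinates dormant while follow the regularized leader oscillates on a smooth, nonanalytic objective. Lin et al. (2026) use the size of a negative regret to time an action's return to play in a multiplayer counterexample for regret matching. Our wall actions use cumulative payoffs in a similar way. The persistent miscoordination that drives our automata is a familiar feature of simultaneous FP (Fudenberg and Kreps, 1993), and our telescoping payoffs are a form of herding (Welling, 2009).

**Computation in dynamics.** Andrade et al. (2023) prove that replicator dynamics are Turing complete in general matrix games. Hellouin de Menibus and Sablik (2018) use computable polygonal paths to describe sets of limit measures of cellular automata. Theorem 1.2 takes its form from their characterization.

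## 2 Preliminaries

We review FP (Section 2.1) and counter machines (Section 2.2). We write $\mathbf e_a$ for the unit vector of a coordinate $a$.

### 2.1 Identical-interest games and fictitious play

A two-player *identical-interest game* is a matrix $A$. Both players receive $A(a,b)$ when the row player chooses $a$ and the column player chooses $b$. The *Nash gap* of a pair of mixed strategies is
$$
\operatorname{Gap}(x,x')=\max\Big\{\max_a(Ax')_a,\ \max_b(A^\top x)_b\Big\}-x^\top Ax'.
$$

FP starts from nonzero, nonnegative vectors $n_0,n_0'$, called *priors*. In round $t=0,1,\dots$, the players choose
$$
a_t\in\arg\max_a(An'_t)_a,\qquad b_t\in\arg\max_b(A^\top n_t)_b,
$$
and the counts become $n_{t+1}=n_t+\mathbf e_{a_t}$ and $n'_{t+1}=n'_t+\mathbf e_{b_t}$. The beliefs are $x_t=n_t/\|n_t\|_1$ and $x'_t=n'_t/\|n'_t\|_1$. Starting from a pure profile means that both priors are unit vectors. Monderer and Shapley (1996a) proved that every such run satisfies $\operatorname{Gap}(x_t,x'_t)\to0$.

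When $A$ is symmetric, it suffices to follow one sequence. Given a prior $n_0$ and actions $(a_t)$, let $n_t=n_0+\sum_{r<t}\mathbf e_{a_r}$, and call $(An_t)_a$ the *score* of $a$. The sequence has *margin* $\gamma>0$ if, for every $t$, the score of $a_t$ exceeds every other score by at least $\gamma$.

**Lemma 2.1.** *Let $A$ be symmetric, and let $(a_t)$ have margin $\gamma$ from $n_0$. Suppose that each of the two priors $\tilde n$ satisfies $\|A(\tilde n-n_0)\|_\infty<\gamma/2$. Then $a_t$ is the unique best response of both players in round $t$, and both beliefs equal $n_t/\|n_t\|_1+O(1/t)$.*

*Proof.* Suppose both players have played $a_0,\dots,a_{t-1}$. Each player's cumulative payoff vector is then $An_t+A(\tilde n-n_0)$ for one of the two priors, and its unique largest coordinate is $a_t$. The claim follows by induction. The counts differ from $n_t$ by fixed vectors, which gives the estimate. ∎

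### 2.2 Counter machines

A *counter machine with $m$ colors* has finitely many states and $k\ge1$ counters $C_1,\dots,C_k\in\mathbb Z_{\ge0}$. The counters start at zero unless stated otherwise. In each step, the machine reads its state and the set of counters that equal zero. It then either halts, or does the following:

- it changes state;
- it adds some $\eta_j\in\{-1,0,1\}$ to each $C_j$, never decrementing a zero counter;
- it emits a color in $\{1,\dots,m\}$.

Counter machines can compute every computable function, and it is undecidable whether a given machine halts (Minsky, 1967).

## 3 A six-action game without pointwise convergence

We begin with the example of Theorem 1.1. Its actions are $(r_1,r_2,\ell_1,\ell_2,\rho,\lambda)$, and
$$
A=\begin{pmatrix}
-4&4&0&0&-1&0\\
4&-4&0&0&3&-4\\
0&0&-4&4&0&-1\\
0&0&4&-4&-4&3\\
-1&3&0&-4&-5&4\\
0&-4&-1&3&4&-5
\end{pmatrix},
\qquad n_0=\tfrac18(7,9,15,17,4,8).
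$$
The matrix is symmetric. It is also invariant under the *mirror map*, which exchanges $r_i$ with $\ell_i$ and $\rho$ with $\lambda$. The pairs $r_1,r_2$ and $\ell_1,\ell_2$ move the beliefs in opposite directions, while $\rho$ and $\lambda$ are the walls.

For a count vector $n$, put
$$
R=n(r_1)+n(r_2),\qquad L=n(\ell_1)+n(\ell_2),\qquad X=R-2L,\qquad Y=L-2R.
$$
Call $n$ a *right state* if $R$ and $L$ are even integers, $X,Y\le0$, and, up to adding the same constant to all coordinates,
$$
An=V(X,Y):=\big(\tfrac12,\,-\tfrac72,\,0,\,0,\,X+\tfrac32,\,Y-3\big).
$$
A *left state* is the mirror image of a right state. The prior has $(R,L)=(2,4)$ and $An_0=V(-6,0)$, so it is a right state.

**Lemma 3.1.** *From a right state with $X<0$, the next two actions are $r_1,r_2$, and they lead to a right state. From a right state with $X=0$, the next action is $\rho$, and it leads to a left state. Each choice has margin at least $1/2$.*

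*Proof.* If $X<0$, then $X\le-2$, so $r_1$ wins by $1/2$. Adding its column gives
$$
\big(-\tfrac72,\,\tfrac12,\,0,\,0,\,X+\tfrac12,\,Y-3\big),
$$
so $r_2$ wins by $1/2$. Adding the column of $r_2$ gives $V(X+2,Y-4)$. This agrees with the increase of $R$ by $2$.

If $X=0$, then $\rho$ wins by $1$. Adding its column, and then $1/2$ to every coordinate, gives
$$
\big(0,\,0,\,\tfrac12,\,-\tfrac72,\,-3,\,Y+\tfrac32\big).
$$
This is the mirror image of $V(Y,X)$, and $R,L$ have not changed. ∎

*Proof of Theorem 1.1.* By Lemma 3.1 and its mirror image, $R$ increases until $R=2L$, then $L$ increases until $L=2R$, and so on. The walls are played when $(R,L)=(8,4),(8,16),(32,16),(32,64),\dots$, and hence only $O(\log t)$ times in $t$ rounds. The differences $n_t(r_1)-n_t(r_2)$ and $n_t(\ell_1)-n_t(\ell_2)$ are bounded. The ratio $R/(R+L)$ travels between $1/3$ and $2/3$ infinitely often, in vanishing increments. The limit set of the beliefs is therefore
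$$
\Big\{x^\theta=\tfrac12(\theta,\theta,1-\theta,1-\theta,0,0):\ \tfrac13\le\theta\le\tfrac23\Big\}.
$$
Since $Ax^\theta=(0,0,0,0,3\theta-2,1-3\theta)$, each $(x^\theta,x^\theta)$ is a Nash equilibrium. Lemma 2.1 extends the conclusion to an open set of pairs of priors. ∎

## 4 Main result: from counter machines to fictitious play

We now turn the example into a general simulation. We first show that FP can execute a finite program with timers (Section 4.1). We then write a program that runs a counter machine (Section 4.2), and finally choose the machine (Section 4.3).

### 4.1 Programs as payoff matrices

**Timers.** A *timer* has an integer position $P$ and a turn count $N$, both initially zero. Its *heading* is $\sigma=(-1)^N$. A *tick* does one of two things:

- if $\sigma P<N$, the timer *steps*, and $P$ increases by $\sigma$;
- if $\sigma P=N$, the timer *turns*, and $N$ increases by $1$.

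Thus $|P|\le N$ always holds. The first tick is a turn. Just after the $N$th turn we have $\sigma P=-(N-1)$, so the next turn comes $2N$ ticks later. The $N$th turn therefore occurs at tick
$$
\tau_N=N^2-N+1. \tag{2}
$$

**Programs.** We describe programs in the language of Petri nets. A *program* has finitely many timers, *places* and *transitions*. A *marking* is a set of places, and there is an initial marking $M_0$.

Each transition $e$ has disjoint sets $I_e,O_e$ of input and output places, each of size at most two. Let $\delta_e=\mathbf 1_{O_e}-\mathbf 1_{I_e}$ and
$$
o_e(M)=|I_e\setminus M|+|O_e\cap M|=|I_e|+\langle\delta_e,\mathbf 1_M\rangle. \tag{3}
$$
The transition is *enabled* at $M$ if $o_e(M)=0$. Firing it adds $\delta_e$ to $\mathbf 1_M$.

A transition is either *plain*, or it is a step or a turn of a specified timer in a specified direction $\sigma_e\in\{\pm1\}$. One plain transition, $\top$, represents halting. We attach three numbers to each transition.

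| Type of $e$ | $d_e$ | $\zeta_e$ | $\beta_e$ |
|---|---|---|---|
| step in direction $+1$ | $1$ | $0$ | $-2$ |
| step in direction $-1$ | $-1$ | $0$ | $0$ |
| turn in direction $\sigma_e$ | $0$ | $\sigma_e$ | $-1$ |
| plain | $0$ | $0$ | $-2$ |

A sequence of transitions other than $\top$ is *legal* if each is enabled when it fires, and each step or turn agrees with the next tick of its timer. Agreement means that its direction is the timer's current heading and its type is the one that the tick prescribes. A *tick pair* consists of a step and a turn of one timer, both in the direction of its current heading.

**The game.** The actions are the transitions and one starting action $\iota$. Let $\chi_{ef}=1$ if $e$ and $f$ belong to the same timer, and $\chi_{ef}=0$ otherwise. Define
$$
\begin{aligned}
A(e,f)&=-3\langle\delta_e,\delta_f\rangle+2\chi_{ef}\big(d_e\zeta_f+\zeta_ed_f-\zeta_e^2\zeta_f^2\big),\\
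A(e,\iota)=A(\iota,e)&=-3\,o_e(M_0)+\beta_e,\qquad\qquad A(\iota,\iota)=-3,
\end{aligned} \tag{4}
$$
with the single exception $A(\top,\top)=16$. This is a symmetric integer matrix, and all its other entries lie in $[-14,14]$.

**Lemma 4.1 (Execution).** *Let $n$ be $\mathbf e_\iota$ plus the count vector of a finite legal sequence.*

1. *If the enabled transitions form a tick pair, then the one that agrees with the timer has the largest score.*
2. *If $\top$ is the only enabled transition, then $\top$ has the largest score.*

*In both cases the margin is at least $1$, and all scores are negative.*

*Proof.* Let $M$ be the current marking, so that $\sum_fn(f)\delta_f=\mathbf 1_M-\mathbf 1_{M_0}$. Summing over the transitions of one timer gives
$$
\sum_fn(f)d_f=P,\qquad \sum_fn(f)\zeta_f^2=N,\qquad \sum_fn(f)\zeta_f=Z,
$$
where $Z=0$ if $N$ is even and $Z=1$ if $N$ is odd. The last identity holds because turns alternate in direction, starting with $+1$.

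Since $n(\top)=0$, the exceptional entry does not contribute. By (3) and (4),
$$
(An)_e=-3\,o_e(M)+\kappa_e,\qquad \kappa_e=2\big(d_eZ+\zeta_eP-\zeta_e^2N\big)+\beta_e,
$$
where $P,N,Z$ refer to the timer of $e$, if it has one. There are three cases.

- For a step, $\kappa_e=-2$ if its direction is the current heading, and $\kappa_e=0$ otherwise.
- For a turn, $\kappa_e=2(\sigma_eP-N)-1$. This equals $-1$ if $\sigma_eP=N$, and is at most $-3$ otherwise.
- For a plain transition, $\kappa_e=-2$.

In particular $\kappa_e\le0$, so every disabled transition has score at most $-3$. The same bound holds for $\iota$, because $A(\iota,e)\le0$ for all $e$.

In an enabled tick pair, the step has score $-2$. The turn has score $-1$ if the timer is due to turn, and at most $-3$ otherwise. An enabled $\top$ has score $-2$. Both claims follow. ∎

### 4.2 Simulating a counter machine

Fix a machine with $k$ counters and $m$ colors.

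**Counters as lags.** We use timers $0,1,\dots,k$, and store $C_j$ as the number of ticks by which timer $j$ trails timer $0$. A *pass* ticks the timers $1,\dots,k,0$ in this order and records which of them turned. The simulation opens with one pass. It then carries out machine steps $s=1,2,\dots$ as follows.

1. Regard $C_j$ as zero if timer $j$ turned in the last pass, and look up the machine's instruction. Stop if the machine halts. Otherwise, update its state and let $\eta_1,\dots,\eta_k$ be the increments.
2. Tick timer $0$ once, and tick each timer $j\ge1$ exactly $1-\eta_j$ times.
3. Repeat passes until timer $0$ turns.

**Lemma 4.2 (Simulation).** *Suppose that $s\ge0$ steps have been simulated, and let $C_j$ be the machine's counter values at that point. Then timer $0$ has received $\tau_{s+1}$ ticks and timer $j$ has received $\tau_{s+1}-C_j$ ticks. Moreover, timer $j$ turned in the last pass if and only if $C_j=0$.*

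*Proof.* For $s=0$, every timer has received one tick and has turned. Suppose the claim holds for $s-1$. The correct instruction is then selected for step $s$. Part 2 increases the lag of timer $j$ by $\eta_j$ and leaves timer $0$ with $\tau_s+1<\tau_{s+1}$ ticks. Passes preserve the lags, and they end when timer $0$ has $\tau_{s+1}$ ticks.

In the last pass, timer $j$ receives tick number $\tau_{s+1}-C_j$. Since $0\le C_j\le s<2s=\tau_{s+1}-\tau_s$, this tick is a turn exactly when $C_j=0$. ∎

Apart from the timers, this procedure needs only finite memory. A *node* records the machine's state, the current instruction, the position within the procedure, the turns seen in the current pass, and the headings of timers $0,\dots,k$. There is also a halting node $v_{\rm halt}$.

Every other node $v$ ticks a specified timer with a known heading. It has two successors, $v^{\rm step}$ and $v^{\rm turn}$, according to the outcome. Both differ from $v$, because consecutive ticks occupy different positions within the procedure. The *color* of a node is the color emitted in the step being simulated, or color $1$ during the opening pass.

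**Displaying the output.** We want the beliefs to reflect the emitted colors and nothing else. To this end, we follow every tick of the procedure by a long *display call*, controlled by one more timer $D$.

The places are the nodes, a hub $h$, and the triples $(c,\sigma,b)$, where $c$ is a color, $\sigma\in\{\pm1\}$ and $b\in\{0,1\}$. The initial marking consists of the first node and $h$. The transitions are as follows.

- Each nonhalting node $v$ of color $c$ has a step and a turn of its timer, in the direction of the recorded heading. Both have inputs $\{v,h\}$. Their outputs are $\{v^{\rm step},(c,+1,0)\}$ and $\{v^{\rm turn},(c,+1,0)\}$, respectively.
- Each place $(c,\sigma,b)$ is the only input of a step and a turn of $D$ in direction $\sigma$. The step has output $(c,\sigma,1-b)$. The turn has output $(c,-1,0)$ if $\sigma=+1$, and output $h$ if $\sigma=-1$.
- The transition $\top$ has inputs $\{v_{\rm halt},h\}$ and no outputs.

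After a legal sequence, the marking consists of one node and one other place. If that place is $h$, then $D$ has heading $+1$, and either the node's tick pair or $\top$ is enabled. If it is $(c,\sigma,b)$, then $D$ has heading $\sigma$, and the tick pair at that place is enabled. In each case nothing else is enabled.

By Lemmas 4.1 and 2.1, FP from the profile $(\iota,\iota)$ thus executes the program with margin $1$, for as long as $\top$ has not been played. It plays $\top$ if and only if the machine halts.

Each color $c$ has four display steps. Let $u_c$ be the uniform distribution on them, and define
$$
J(p)=\sum_{c=1}^mp(c)\,u_c\qquad(p\in\Delta_m).
$$
The $u_c$ have disjoint supports, so $J$ is an affine embedding.

**Lemma 4.3 (Beliefs).** *Suppose the machine never halts and emits colors $c_1,c_2,\dots$. Let*
$$
w_s=\frac{\sum_{r\le s}r^3\,\mathbf e_{c_r}}{\sum_{r\le s}r^3}. \tag{5}
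$$
*Then $x_t=J(w_s)+O(1/s)$ in every round $t$ of the simulation of step $s$. Moreover, $x_t^\top Ax_t\to0$.*

*Proof.* The $i$th display call contains turns $2i-1$ and $2i$ of $D$. By (2), it makes $4i+O(1)$ steps in each direction. It therefore plays each of the four display steps of its color $2i+O(1)$ times.

By Lemma 4.2, step $s$ makes $2(k+1)s+O(1)$ display calls, and each has index $i=(k+1)s^2+O(s)$. During this step, each display step of color $c_s$ is thus played $4(k+1)^2s^3+O(s^2)$ times. All other actions together are played $O(s)$ times. Throughout step $s$, it follows that
$$
n_t=16(k+1)^2\sum_{r\le s}r^3u_{c_r}+O(s^3).
$$
The total mass is $\Theta(s^4)$, which gives the first claim.

For the four display steps $f$ of one color, the vectors $\delta_f$ sum to zero, the numbers $d_f$ sum to zero, and each $\zeta_f$ is zero. Hence $(Au_c)_e=0$ for every transition $e$. This gives $J(p)^\top AJ(p)=0$ for all $p$, and the second claim follows. ∎

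### 4.3 Prescribing the limit set

It remains to control the averages (5). The difficulty is that computing $p_{i+1}$ may take arbitrarily long, and the machine must keep emitting colors in the meantime. We let it repeat a pattern with frequencies $p_i$ while it computes $p_{i+1}$ in parallel. The proof is in Appendix A.

**Lemma 4.4 (Steering).** *For each $m$, there is a counter machine with the following property. Suppose it starts with the index of a computable path in $\Delta_m$ in its first counter, and zero in the others. Then it never halts, and the limit set of $(w_s)$ is the limit set of the path. This remains true if finitely many colors are prepended to its output.*

We can now prove the precise form of Theorem 1.2.

**Theorem 4.5.**

1. *From a computable path in $\Delta_m$ with limit set $K$, one can compute a symmetric matrix with integer entries in $[-16,16]$ and an action $\iota$ with the following property. From $(\iota,\iota)$, and from all sufficiently close priors, FP has unique best responses and each player's beliefs have limit set $J(K)$.*
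2. *Conversely, in any run of FP with rational payoffs, rational priors and unique best responses, the limit set of each player's beliefs is the limit set of a computable path.*

*Proof.* For the first part, give the machine of Lemma 4.4 finitely many extra initial states that load the index of the path into its first counter. Apply the construction of Section 4.2. Lemmas 4.3 and 4.4 identify the limit set as $J(K)$, and Lemma 2.1 handles nearby priors.

For the second part, $(x_t)$ is a computable sequence of rational points with $\|x_{t+1}-x_t\|_1\to0$. Joining consecutive points by segments therefore does not change its limit set. ∎

For the next two statements, fix lexicographic tie-breaking so that the run is defined on every input. The hard instances have no ties.

**Corollary 4.6.** *Given an identical-interest game with integer payoffs and a pure starting profile, deciding whether the beliefs of FP converge is $\Pi^0_3$-complete.*

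*Proof.* The Cauchy condition for a computable rational sequence is $\Pi^0_3$. For hardness, recall that finiteness of a computably enumerable set is $\Sigma^0_2$-complete (Soare, 1987). Every $\Pi^0_3$ statement can therefore be effectively written as "all of $W_1,W_2,\dots$ are finite" for a uniformly computably enumerable family.

Enumerate the family so that at most one new element appears at each stage. Put $p_{2i}=(2^{-j},1-2^{-j})$ if an element enters $W_j$ at stage $i$, and let all other terms be $(0,1)$. The limit set of this path is a singleton exactly when every $W_j$ is finite. Now apply Theorem 4.5. ∎

The path can also be supplied through the prior, as we show in Appendix A.

**Corollary 4.7.** *For each $m\ge2$, there is a single identical-interest game in which every set $J(K)$ of Theorem 4.5 is the limit set of FP from some integer prior, with unique best responses. In this game, deciding convergence from given integer priors is $\Pi^0_3$-complete.*

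## 5 No computable rate of convergence

We turn to the speed at which FP approaches the equilibrium set. The argument of Monderer and Shapley bounds the *first* round in which the gap is small. Indeed, let $\Phi_t=x_t^\top Ax'_t$, and suppose that all payoffs have absolute value at most $U$. From a pure starting profile, bilinearity gives
$$
\Phi_{t+1}-\Phi_t\ge\frac{\operatorname{Gap}(x_t,x'_t)}{t+2}-\frac{4U}{(t+2)^2}.
$$
Summing shows that some round $t\le\exp(O(U/\epsilon))$ has gap at most $\epsilon$.

The *last* round in which the gap is large behaves very differently. Consider all symmetric matrices with at most $n$ actions and integer entries in $[-16,16]$, and all runs from pure profiles with unique best responses. Let $B(n)$ be the largest $t$ at which one of these runs has gap at least $4$, or zero if there is no such $t$. There are finitely many such runs, so $B(n)$ is finite by the Monderer–Shapley theorem. The following is the precise form of Theorem 1.3.

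**Theorem 5.1.** *The function $B$ has no computable upper bound. Moreover, no algorithm distinguishes the runs above with $\Phi_t\to0$ from those with $\Phi_t\to16$.*

*Proof.* Given a counter machine, build the game of Section 4.2 and start from $(\iota,\iota)$. If the machine never halts, then $\top$ is never played, and $\Phi_t\to0$ by Lemma 4.3.

Suppose that the machine halts, and let $T$ be the first round in which $\top$ is played. The entry $A(\top,\top)=16$ is strictly the largest in its column. The lead of $\top$ therefore grows each time it is played, so it is the unique best response in all later rounds. Hence $\Phi_t\to16$.

Since $\|n_T\|_1=T+1$, both beliefs in round $2T+1$ equal $x=\frac12(x_T+\mathbf e_\top)$. Put $\alpha=(Ax_T)_\top$. Then
$$
(Ax)_\top=\frac\alpha2+8,\qquad x^\top Ax=\frac{\Phi_T}4+\frac\alpha2+4.
$$
All scores in round $T$ are negative by Lemma 4.1, so $\Phi_T<0$. The gap in round $2T+1$ is thus at least $4-\Phi_T/4>4$. It follows that $2T+1\le B(n)$, where $n$ is the number of actions.

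Given a computable upper bound on $B$, we could decide halting by running FP for that many rounds and checking whether $\top$ appears. An algorithm that distinguishes the two limits of $\Phi_t$ would also decide halting. ∎

## 6 Conclusions

In two-player identical-interest games, fictitious play approaches the equilibrium set but need not select an equilibrium, even when no ties occur. Its limit sets are as varied as those of computable paths, and its approach to the equilibrium set has no computable rate.

Our examples are stable under perturbations of the priors. Pointwise nonconvergence cannot be stable under arbitrary perturbations of the common payoff, since a generic identical-interest game has finitely many equilibria. The constructions also rely on simultaneous updates. We leave open whether alternating or continuous-time FP, with uniquely determined trajectories, converges pointwise in all potential games with three or more players.

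## A Omitted proofs

*Proof of Lemma 4.4.* Write $p_i=g_i/G_i$, where $g_i\in\mathbb Z_{\ge0}^m$ and $G_i=\|g_i\|_1\ge1$. The machine runs in stages $i=0,1,\dots$. Let $s_i$ be the last step of stage $i$, and put $s_{-1}=0$. Since one step can test and update all counters, we can run the following three components in parallel. They communicate through the finite control.

- **The emitter** has two banks of $m$ counters and one spare counter. In stage $i\ge1$, its active bank holds $g_i$, and it repeats a *cycle*. For each color $c$ with $g_i(c)>0$, it moves that counter into the spare and back, one unit per step, emitting $c$ at each step. No idle steps are needed, because all zero tests are available in every step. A cycle lasts $2G_i$ steps and emits each color $c$ exactly $2g_i(c)$ times. In stage $0$, the emitter outputs color $1$.
- **The clock** has two counters. In stage $i$, the counter indexed by the parity of $i$ is incremented at every step.
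- **The worker** holds the index of the path. In stage $i$, it empties the other clock counter. This reveals the length of the previous stage, and a running total gives $s_{i-1}$. It then computes $g_{i+1}$ and overwrites the inactive bank with it. Finally, it waits at least $i\,s_{i-1}+(i+1)G_{i+1}$ steps, raises a flag, and idles until the stage ends.

Stage $0$ ends when the flag is raised. Each later stage ends with the first cycle completed after the flag is raised. The banks then exchange roles and the flag is lowered. Every stage is finite, and
$$
s_i\ge i\,s_{i-1}+(i+1)G_{i+1}. \tag{6}
$$

Fix $i\ge1$ and $s_{i-1}\le s\le s_i$. By (6), $s\ge iG_i$. The partial sums of $\mathbf e_{c_r}-p_i$ within stage $i$ vanish after each cycle, so their $\ell_1$-norms are at most $4G_i$. Summation by parts gives
$$
\Big\|\sum_{s_{i-1}<r\le s}r^3(\mathbf e_{c_r}-p_i)\Big\|_1\le8G_is^3.
$$
Let $\Omega_s=\sum_{r\le s}r^3=s^2(s+1)^2/4$ and $\theta_s=\Omega_{s_{i-1}}/\Omega_s$. Dividing by $\Omega_s$, we obtain
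$$
\big\|w_s-\theta_sw_{s_{i-1}}-(1-\theta_s)p_i\big\|_1\le\frac{32G_i}{s}\le\frac{32}{i}. \tag{7}
$$

During the stage, $\theta_s$ decreases from $1$ to $\theta_{s_i}\le s_{i-1}/s_i\le1/i$, in decrements of at most $4/i$. Taking $s=s_i$ in (7) gives $w_{s_i}=p_i+O(1/i)$. For $i\ge2$, we may therefore replace $w_{s_{i-1}}$ by $p_{i-1}$ in (7), with an error of $O(1/i)$. The Hausdorff distance between $\{w_s:s_{i-1}\le s\le s_i\}$ and the segment $[p_{i-1},p_i]$ is thus $O(1/i)$. Hence the limit set of $(w_s)$ is the set (1).

Finally, prepending $\ell$ colors adds finitely many terms to (5) and replaces each weight $r^3$ by $(r+\ell)^3$. This changes the numerator and the denominator by $O(s^3)$, and so changes the average by $O(1/s)$. ∎

*Proof of Corollary 4.7.* Take the machine of Lemma 4.4 and modify the program of Section 4.2. After the opening pass, the control enters a *loading node*, which remembers the headings and the turns of the last pass. Each loading node $v$ has two plain transitions, *load* and *go*. Each has inputs $\{v,h\}$, and its outputs are the next node and $(1,+1,0)$.

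After *load*, the program simulates a step that increments $C_1$ and emits color $1$, and then returns to a loading node. After *go*, it simulates the machine from its initial state. This program, and hence the game (4), depends only on $m$.

Given the index $\ell$ of a computable path, consider the legal sequence that chooses *load* exactly $\ell$ times and ends with *go*. Let both priors be $\mathbf e_\iota$ plus its count vector. Lemma 4.2 applies with the loading steps counted as machine steps, so at this point $C_1=\ell$ and the other counters are zero.

No loading node is marked again. Lemma 4.1 therefore applies in every round, and FP continues the execution with margin $1$. The loading transitions add only finitely many display calls, which does not affect the estimates of Lemma 4.3. By Lemma 4.4, the limit set is $J(K)$. The prior is computable from $\ell$, so the reduction in Corollary 4.6 applies to this one game, with $\Delta_2$ viewed as an edge of $\Delta_m$. ∎
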